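\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\ds}{\Delta^{(0)}(Y_s)}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{{\sc Intertwining and copositive polynomial approximation with interpolatory
constraints: a short proof}\thanks{{\it AMS classification:} 41A05, 41A10, 41A25, 41A29.
{\it Keywords and phrases:} onesided, intertwining and copositive approximation,
Hermite interpolation, pointwise estimates, Jackson kernel.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

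\begin{document}
\maketitle

\begin{abstract}
When can a function $f\in C^r[-1,1]$ be approximated, at the classical pointwise rate, by
polynomials $P_n$ which match $f$ and some of its derivatives at given points, and for which
$P_n-f$, or $P_n$ itself, has a prescribed sign pattern? Dzyubenko and Kopotun found all
cases in which this is possible. We give a short proof of their four direct theorems
(onesided, intertwining, positive and copositive), including the exceptional cases of low
smoothness. The constraints are first met by polynomials of bounded degree, each accurate
near one point, and these polynomials are then averaged with the Jackson kernel. No splines
are used, and the only approximation theorem quoted is Whitney's inequality. The argument
also shows that, for large $n$, the constant in the estimate does not depend on the number
of sign changes and interpolation points.
\end{abstract}

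\tableofcontents

\section{Introduction}

This paper deals with polynomial approximation under two simultaneous requirements: a
condition on the sign, and Hermite interpolation at finitely many points. Each of them has
been studied separately, and Dzyubenko and Kopotun \cite{dk} determined exactly when they
can be combined with no loss in the rate of approximation. Our aim is to obtain their direct
theorems by a short and elementary argument.

\subsection{Notation and definitions}

We mostly follow the notation of \cite{dk}. Let $I:=[-1,1]$, $C^r:=C^r(I)$ and
$\N_0:=\N\cup\{0\}$. We write $\Pi_n$ for the real polynomials of degree at most $n$,
$\norm{\cdot}{J}$ for the maximum norm on $J$, and $\w_k(f,\cdot\,;J)$ for the modulus of
smoothness of order $k$ on $J$, dropping $J$ if $J=I$. The rate of approximation in question
is that of the Timan--Dzyadyk--Freud--Brudnyi theorem:
\begin{equation}\label{rate}
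|f(x)-P_n(x)|\le C\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\quad x\in I,
\qquad \rho_n(x):=\frac{\sqrt{1-x^2}}{n}+\frac1{n^2}.
\end{equation}

Let $s,p\in\N_0$, and let $Y_s\subset(-1,1)$ and $A_p\subset I\setminus Y_s$ be sets of $s$
and $p$ points, respectively. The points of
\[
Z:=Y_s\cup A_p\cup\{\pm1\}
\]
are called \emph{nodes}, and $d\in(0,2]$ is the least distance between two nodes. Put
\[
\sigma(x):=\sgn\prod_{y\in Y_s}(x-y)
\quad\text{and}\quad
\ds:=\{G\in C(I)\mid \sigma G\ge0\text{ on }I\},
\]
with $\sigma\equiv1$ if $s=0$. Approximation of $f$ by $P$ is \emph{intertwining} if
$P-f\in\ds$, and \emph{copositive} if $f,P\in\ds$. For $s=0$ these become \emph{onesided}
($P\ge f$) and \emph{positive} ($f,P\ge0$) approximation. Finally, $P\in\I^{(m)}(f,X)$ means
that $P^{(i)}=f^{(i)}$ on $X$ for $0\le i\le m$; nothing is required if $m=-1$.

Unless other parameters are displayed, positive constants $c$ depend only on $k$ and $r$,
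while constants $C$ may also depend on $s$ and $p$. Both may change from line to line.

\subsection{Summary of earlier results}

Table~\ref{known} lists the results on \eqref{rate} that are closest to this paper.

\begin{table}[ht]
\centering
\caption{Some cases in which \eqref{rate} is known}\label{known}
\smallskip
\begin{tabular}{|c|c|c|c|}\hline
\bf Approximation & \bf Added interpolation & \bf Parameters & \bf Source\\ \hline\hline
positive & none & $r=0$, any $k$ & \cite{dz96}\\ \hline
onesided & none & $r=0$, any $k$ & \cite{hky}\\ \hline
copositive & none & $r=1$, any $k$ & \cite{dz96}\\ \hline
intertwining & none & $r=1$, any $k$ & \cite{hky}\\ \hline
copositive & none & $r=0$, $k=3$ & \cite{hky}\\ \hline
copositive & values at $\pm1$ & $r=0$, $k=2$ & \cite{dz22}\\ \hline
no sign condition & Hermite, of order $\le r$ & any $r$ and $k$ & \cite{kls}\\ \hline
all four types & Hermite & see Section~\ref{secmain} & \cite{dk}\\ \hline
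\end{tabular}
\end{table}

The proof in \cite{dk} passes through splines. It starts with five local constructions, two
of which rely on a version of Whitney's inequality for Hermite interpolation. The local
pieces are blended into a smooth spline by Beatson's lemma. The spline is then replaced by a
polynomial by means of intertwining approximation of truncated powers, which requires an
extension of the machinery of \cite{hky}.

\subsection{Outline of the method}

Suppose that polynomials $R_j$ satisfy all the constraints on the whole of $I$. Then so does
$\sum T_jR_j$, for any polynomials $T_j\ge0$ with $\sum T_j=1$. If the $T_j$ are well
localized, each $R_j$ has to be accurate only near one point, and its error may grow like a
fixed power of the distance from that point. This reduces the problem to one about
polynomials of \emph{bounded} degree. We solve the latter near each node in
Lemma~\ref{local}, and on all of $I$ in Lemma~\ref{global}, where it suffices to remove the
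principal parts of one quotient. The averaging is done in Lemma~\ref{average}.

Several ingredients are not new. Patching local polynomials with a polynomial partition of
unity is a known way to prove unconstrained direct theorems (see \cite{dzko,dp}), and
subtracting principal parts is Mittag-Leffler's device. Enforcing an inequality by adding a
polynomial that dominates the error is standard in onesided and copositive approximation
(see, e.g., \cite{hi,hky}); our correcting polynomial has the same multiplicities at the
nodes as the one in \cite[Lemma 5.1]{dk}. Whitney polynomials are integrated from a node as
in \cite[Lemma 4.2]{dk}. Lemma~\ref{cubic} is a streamlined form of the idea behind
\cite[Lemma 4.5]{dk}; here it serves for all four exceptional cases.

\section{Main results}\label{secmain}

In both theorems below, the interpolation conditions are
\begin{equation}\label{interp}
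P_n\in\I^{(m_1)}(f,A_p)\cap\I^{(m_2)}(f,Y_s)\cap\I^{(m_3)}(f,\{\pm1\}).
\end{equation}

\subsection{Onesided and intertwining approximation}

Let $\Upsilon$ be the following set of tuples $(r,k,m_1,m_2,m_3)$:
\begin{align*}
\Upsilon:={}&\{(2j,\,k,\,2j-1,\,2j-2,\,2j-1)\mid j,k\in\N\}\\
&\cup\{(2j+1,\,k,\,2j-1,\,2j,\,2j)\mid j\in\N_0,\ k\in\N\}.
\end{align*}

\begin{theorem}[{intertwining approximation, \cite[Theorems 2.1 and 2.2]{dk}}]\label{thint}
Suppose that $s,p\in\N_0$, $(r,k,m_1,m_2,m_3)\in\Upsilon$ and $f\in C^r$. If $n\ge C/d$,
then some $P_n\in\Pi_n$ satisfies $P_n-f\in\ds$, \eqref{interp} and \eqref{rate}. Here
$C=C(k,r,s,p)$.
\end{theorem}

\subsection{Positive and copositive approximation}

Now four more tuples, which we call \emph{exceptional}, are allowed:
\begin{equation}\label{except}
\Upsilon^{(0)}:=\Upsilon\cup\{(0,2,0,0,0),\ (1,3,0,0,0),\ (1,2,0,1,0),\ (2,3,1,1,1)\}.
\end{equation}

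\begin{theorem}[{copositive approximation, \cite[Theorems 2.3 and 2.4]{dk}}]\label{thcop}
Suppose that $s,p\in\N_0$, $(r,k,m_1,m_2,m_3)\in\Upsilon^{(0)}$ and $f\in C^r\cap\ds$. If
$n\ge C/d$, then some $P_n\in\Pi_n\cap\ds$ satisfies \eqref{interp} and \eqref{rate}. Here
$C=C(k,r,s,p)$.
\end{theorem}

The ranges of the parameters are sharp by the counterexamples in \cite[Section 3]{dk}, which
we do not revisit.

\begin{remark}
In \cite{dk} the restriction on $n$ is written as $n\ge c(d)$. Since $s+p\le1+2/d$, our
threshold is bounded in terms of $k$, $r$ and $d$. The dependence on $k$ and $r$ is implicit
in \cite{dk} and cannot be avoided: if $f$ is a polynomial of degree $k+r-1$, then
\eqref{rate} forces $P_n=f$.
\end{remark}

\section{Constrained approximation by polynomials of bounded degree}

The two theorems are proved together. Put $g:=f$ in the setting of Theorem~\ref{thint}, and
$g:=0$ in that of Theorem~\ref{thcop}. In both settings,
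\begin{equation}\label{fg}
\sigma\,(f-g)\ge0\quad\text{on }I.
\end{equation}
Let $m(z)$ be $m_1$ on $A_p\setminus\{\pm1\}$, $m_2$ on $Y_s$, and $m_3$ at $\pm1$; note
that $m(z)\le r$. A polynomial $P$ is called \emph{admissible} if
\[
\sigma\,(P-g)\ge0\ \text{ on }I,\qquad
P^{(i)}(z)=f^{(i)}(z)\ \text{ for }z\in Z,\ 0\le i\le m(z).
\]
Since $m_3\ge m_1$ for every tuple, our task is to find an admissible $P_n\in\Pi_n$
satisfying \eqref{rate}.

Set $\phi(h):=h^r\w_k(f^{(r)},h)$. This function is nondecreasing, and the basic inequality
$\w_k(\cdot,\lambda h)\le(2\lambda)^k\w_k(\cdot,h)$, $\lambda\ge1$, gives
\begin{equation}\label{doubling}
\phi(\lambda h)\le2^k\lambda^{k+r}\phi(h),\qquad\lambda\ge1.
\end{equation}
We need two facts about a compact interval $J$. The first is Whitney's inequality
\cite{wh} (see also \cite[Theorem 6.4.2]{dl}): for each $G\in C(J)$ there is
$w\in\Pi_{k-1}$ with $\norm{G-w}{J}\le c(k)\,\w_k(G,|J|;J)$. The second follows from
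Lagrange's formula with equidistant points in $J$:
\begin{equation}\label{growth}
|w(x)|\le c(l)\bigl(1+|x-t|/|J|\bigr)^l\norm{w}{J},\qquad w\in\Pi_l,\ t\in J,\ x\in\mathbb C.
\end{equation}

\subsection{Local construction}

\begin{lemma}[unconstrained approximation near a point]\label{whitney}
For $t\in I$ and $0<h\le1$, there is $q\in\Pi_{k+r-1}$ such that $q^{(i)}(t)=f^{(i)}(t)$,
$0\le i\le r$, and
\[
|f(x)-q(x)|\le c\,\phi(h)\,|u|^r(1+|u|)^{2k},\qquad x\in I,\quad u:=(x-t)/h.
\]
\end{lemma}

\begin{proof}
Let $\w:=\w_k(f^{(r)},h)$ and $J_\lambda:=I\cap[t-\lambda h,t+\lambda h]$, $\lambda\ge1$.
Whitney's inequality provides $w_\lambda\in\Pi_{k-1}$ with
$\norm{f^{(r)}-w_\lambda}{J_\lambda}\le c\lambda^k\w$. Adding a constant to $w_1$, which at
most doubles its error, we may assume that $w_1(t)=f^{(r)}(t)$. We have
$\norm{w_\lambda-w_1}{J_1}\le c\lambda^k\w$ and $|J_1|\ge h$, so \eqref{growth} applied to
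$w_\lambda-w_1$ yields $\norm{f^{(r)}-w_1}{J_\lambda}\le c\lambda^{2k}\w$. Define $q$ by
$q^{(r)}=w_1$ and $q^{(i)}(t)=f^{(i)}(t)$, $0\le i<r$. By Taylor's formula,
$|f(x)-q(x)|\le|x-t|^r\norm{f^{(r)}-w_1}{J_\lambda}$ with $\lambda=1+|u|$, and the estimate
follows.
\end{proof}

The next lemma is needed only for the exceptional tuples.

\begin{lemma}[correction of an almost nonnegative cubic]\label{cubic}
Let $Q\in\Pi_3$ and $\e\ge0$ be such that $Q(u)\ge-\e|u|$ on $[-1,1]$. Then, for some
$a\in[-\e,\e]$, the polynomial $Q_*(u):=Q(u)-au+2\e u^2$ is nonnegative on $[-1,1]$.
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ if necessary, assume that $Q'(0)\ge0$, and take
$a:=\min\{Q'(0),\e\}$. Then the four numbers $Q_*(0)$, $Q_*'(0)$, $Q_*(\pm1)$ are
nonnegative. They determine the cubic:
\[
Q_*(u)=(1-u^2)\bigl(Q_*(0)+uQ_*'(0)\bigr)
+\frac{u^2}2\bigl((1+u)Q_*(1)+(1-u)Q_*(-1)\bigr).
\]
Hence $Q_*\ge0$ on $[0,1]$. If $a=Q'(0)$, then $Q_*'(0)=0$, and the same formula shows that
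$Q_*\ge0$ on $[-1,0]$. If $a=\e$, then $Q_*(u)\ge Q(u)+\e|u|\ge0$ on $[-1,0]$.
\end{proof}

\begin{lemma}[constrained approximation near a node]\label{local}
Let $z\in Z$, $0<h\le d/3$ and $U_z:=I\cap[z-h,z+h]$. There is $q_z\in\Pi_{k+r}$ such that
$q_z^{(i)}(z)=f^{(i)}(z)$, $0\le i\le m(z)$, and
\[
\sigma\,(q_z-g)\ge0\quad\text{and}\quad|f-q_z|\le c\,\phi(h)\qquad\text{on }U_z.
\]
\end{lemma}

\begin{proof}
Write $m:=m(z)$ and $u:=(x-z)/h$. The interval $U_z$ contains no other node, and $u$ runs
over $[-1,1]$ on it (over $[-1,0]$ if $z=1$, and over $[0,1]$ if $z=-1$). Let $q$ be given
by Lemma~\ref{whitney} with $t=z$. Then $|f-q|\le\e|u|^r$ on $U_z$, where $\e=c\,\phi(h)$,
and so $\sigma(q-g)\ge-\e|u|^r$ by \eqref{fg}. We claim that
\begin{equation}\label{almost}
\sigma\,(q-g)\ge-\e|u|^{m+1}\quad\text{on }U_z.
\end{equation}
This is clear if $m<r$. By \eqref{except}, $m=r$ occurs only if $g=0$, $k=2$, and either
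$r=0$, or $r=1$ and $z\in Y_s$. As $q(z)=f(z)=0$ in the latter case, $q/u^r$ is a linear
polynomial in both. Thus, on each component of $U_z\setminus\{z\}$, the function
$\sigma q/|u|^r$ is linear. It is at least $-\e$ at $|u|=1$, and as $u\to0$ it has the same
limit as $\sigma f/|u|^r\ge0$. Hence it is at least $-\e|u|$, which is \eqref{almost}.

\smallskip\noindent
{\bf Case 1:} $z=\pm1$, or $z\in Y_s$ and $m$ is even, or $z\in A_p$ and $m$ is odd. (For
the tuples in $\Upsilon$, this covers all nodes.) Here $\sigma|u|^{m+1}=\eta u^{m+1}$ on
$U_z$, with a constant $\eta=\pm1$. Put $q_z:=q+\e\eta u^{m+1}$. Then $\sigma(q_z-g)\ge0$ on
$U_z$ by \eqref{almost}.

\smallskip\noindent
{\bf Case 2:} all other nodes. By \eqref{except}, now $g=0$, $z\ne\pm1$, and either
$z\in A_p$ and $m=0$, or $z\in Y_s$ and $m=1$ (so that $q(z)=0$). Moreover,
$m+2\le k+r\le m+4$. This time $\sigma|u|^m=\eta u^m$ on $U_z$, with a constant $\eta=\pm1$,
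and we may write $q=\eta u^mQ(u)$ with $Q\in\Pi_3$. Inequality \eqref{almost} says that
$Q(u)\ge-\e|u|$ on $[-1,1]$. Put $q_z:=\eta u^mQ_*(u)$, with $Q_*$ from Lemma~\ref{cubic}.
Then $\sigma q_z\ge0$ on $U_z$.

\smallskip
In both cases $q_z\in\Pi_{k+r}$, the difference $q_z-q$ is divisible by $u^{m+1}$, and
$|q_z-q|\le3\e$ on $U_z$. This gives the remaining assertions.
\end{proof}

\subsection{Global construction}

Let
\[
M:=2k+r,\qquad \nu:=(2r+2)(s+p+2),\qquad D:=2M+3\nu .
\]

\begin{lemma}[an admissible polynomial which is accurate near a given point]\label{global}
For $t\in I$ and $0<h\le d/3$, there is an admissible $R\in\Pi_D$ such that
\[
|f(x)-R(x)|\le C\phi(h)\bigl(1+|x-t|/h\bigr)^D,\qquad x\in I.
\]
\end{lemma}

\begin{proof}
Put $\delta:=\phi(h)$. The intervals $U_z$ of Lemma~\ref{local} are disjoint. Let $F:=q_z$
on each $U_z$, and $F:=f$ on the rest of $I$ (the function $F$ need not be continuous). Then
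\begin{equation}\label{F}
\sigma\,(F-g)\ge0\quad\text{and}\quad|f-F|\le c\delta .
\end{equation}
Let $q$ be the polynomial of Lemma~\ref{whitney} for the given $t$ and $h$.

For the rest of the proof we take $(x-t)/h$ as the independent variable, keeping the names
of the variable, the functions and the nodes. This does not affect signs, degrees or orders
of zeros. Now $I$ has become an interval $J$, the nodes are at least $3$ apart, each
$U_z=J\cap[z-1,z+1]$ has length at least $1$, and
\begin{equation}\label{Fq}
|F(x)-q(x)|\le c\delta(1+|x|)^M,\qquad x\in J.
\end{equation}

\noindent{\bf Step 1: a polynomial with the sign $\sigma$.}
Let $\nu_z:=2r+1$ for $z\in Y_s$, and $\nu_z:=2r+2$ for the other nodes, so that
$\sum\nu_z\le\nu$. Define
\[
V(x):=\prod_{z\in Z}\Bigl(\frac{x-z}{1+|z|}\Bigr)^{\nu_z}
\quad\text{and}\quad
W(x):=(5+x^2)^{M+\nu}\,V(x).
\]
Then $W\in\Pi_D$, and $\sgn W=\sigma$ on $J\setminus Z$. For complex $x$ we have
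$|x-z|\le(2+|x|)(1+|z|)$ and, if $|x-z|\ge1$, also $1+|z|\le(2+|x|)|x-z|$. Therefore
\begin{equation}\label{V}
|V(x)|\le(2+|x|)^{\nu},\qquad\text{and}\qquad
|V(x)|\ge(2+|x|)^{-\nu}\ \text{ if }\dist(x,Z)\ge1.
\end{equation}
If $|\operatorname{Im}x|\le1$, then $\operatorname{Re}(5+x^2)\ge3+|x|^2\ge2+|x|$. Hence
\begin{equation}\label{W}
|W(x)|\ge(2+|x|)^M\qquad\text{if }|\operatorname{Im}x|\le1\text{ and }\dist(x,Z)\ge1.
\end{equation}

\noindent{\bf Step 2: removing the poles of $(F-q)/W$.}
On $U_z\setminus\{z\}$ this quotient equals the rational function $G_z:=(q_z-q)/W$, whose
only possible pole in the disc $|x-z|\le1$ is $z$. Let
\[
S_z(x)=\sum_{i=1}^{\nu_z}\frac{a_{z,i}}{(x-z)^i},\qquad a_{z,i}\in\mathbb R,
\]
be the principal part of $G_z$ at $z$. By \eqref{Fq}, $|q_z-q|\le c\delta(1+|z|)^M$ on
$U_z$, and by \eqref{growth} such a bound holds on the circle $|x-z|=1$ as well. On this
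circle, \eqref{W} gives $|W|\ge(1+|z|)^M$, and so $|G_z|\le c\delta$ there. Cauchy's
inequalities now show that $|a_{z,i}|\le c\delta$. This gives the first of the following
estimates, and the maximum principle then gives the second:
\begin{equation}\label{S}
|S_z(x)|\le\frac{c\delta}{|x-z|}\ \text{ if }|x-z|\ge1,\qquad
|G_z(x)-S_z(x)|\le c\delta\ \text{ if }0<|x-z|\le1.
\end{equation}
At the points of $J$ outside all the $U_z$, we have $|(F-q)/W|\le c\delta$ by \eqref{Fq} and
\eqref{W}. Since there are at most $s+p+2$ nodes, it follows that $S:=\sum_{z\in Z}S_z$
satisfies
\begin{equation}\label{bounded}
\Bigl|\frac{F-q}{W}-S\Bigr|\le C_0\delta\quad\text{on }J\setminus Z,\qquad C_0=C_0(k,r,s,p).
\end{equation}

\noindent{\bf Step 3: the polynomial $R$.}
The zeros of $W$ cancel the poles of $S$, so that
\[
R:=q+(S+C_0\delta)\,W
\]
belongs to $\Pi_D$. Inequality \eqref{bounded} is the same as
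\begin{equation}\label{key}
0\le\frac{R-F}{W}\le2C_0\delta\quad\text{on }J\setminus Z,
\end{equation}
and all the required properties follow from this. First, the polynomial $R-q_z$ vanishes at
$z$ to order at least $\nu_z>m(z)$, so $R$ inherits the interpolation conditions from $q_z$.
Second, $\sigma(R-F)\ge0$, and so $\sigma(R-g)\ge0$ by \eqref{F}. Third, by \eqref{F} and
\eqref{V}, $|f-R|\le c\delta+2C_0\delta|W|\le C\delta(1+|x|)^D$ on $J$.
\end{proof}

\section{Averaging of admissible polynomials}

\begin{lemma}[from bounded degree to degree of order $n$]\label{average}
Let $n,l,b\in\N$, $B>0$ and $\mu:=b+k+r+1$. Suppose that, for every $t\in I$, there is an
admissible $R_t\in\Pi_l$ such that
\[
|f(x)-R_t(x)|\le B\,\phi(\rho_n(t))\bigl(1+|x-t|/\rho_n(t)\bigr)^b,\qquad x\in I.
\]
Then there is an admissible $P\in\Pi_{\mu n+l}$ such that
$|f(x)-P(x)|\le c(k,r,b)\,B\,\phi(\rho_n(x))$, $x\in I$.
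\end{lemma}

\begin{proof}
The Jackson kernel
\[
K(\theta):=\Bigl(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Bigr)^{2\mu}
\]
is an even nonnegative trigonometric polynomial of degree less than $N:=\mu n$, with
$K(0)=1$. For $|\theta|\le\pi$, the fraction is at most $\min\{1,\pi/(n|\theta|)\}$ in
absolute value, and so $K(\theta)\le c(\mu)(1+n|\theta|)^{-2\mu}$.

Let $\tau_j:=2\pi j/N$ and $t_j:=\cos\tau_j$. All sums below are over a complete set of
residues $j$ modulo $N$. Summation over the points $\tau_j$ annihilates the harmonics of
orders $1,\dots,N-1$. Hence $\gamma:=\sum_jK(\theta-\tau_j)$ does not depend on $\theta$,
and taking $\theta=0$ we see that $\gamma\ge1$. Therefore
\[
T_j(\cos\theta):=\frac{K(\theta-\tau_j)+K(\theta+\tau_j)}{2\gamma}
\]
defines polynomials $T_j\in\Pi_N$ such that $T_j\ge0$ on $I$ and $\sum_jT_j=1$. Put
\[
P:=\sum_jT_jR_{t_j}\in\Pi_{\mu n+l}.
\]
The identity $P-g=\sum_jT_j(R_{t_j}-g)$ gives the sign condition. The identity
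$P-f=\sum_jT_j(R_{t_j}-f)$ and Leibniz's rule give the interpolation conditions. Thus $P$ is
admissible.

Fix $x=\cos\theta$. The grid $\{\tau_j\}$ is symmetric about $0$ and $\gamma\ge1$, so
\[
|f(x)-P(x)|\le\sum_jK(\theta-\tau_j)\,|f(x)-R_{t_j}(x)|.
\]
Choose the residues so that $|\theta-\tau_j|\le\pi$, and let
$\lambda_j:=1+n|\theta-\tau_j|$. The inequalities
$|x-t_j|\le|\sin\tau_j|\,|\theta-\tau_j|+|\theta-\tau_j|^2$ and
$|\sin\tau_j|\le|\sin\theta|+|\theta-\tau_j|$ imply, respectively,
\[
1+|x-t_j|/\rho_n(t_j)\le\lambda_j^2
\quad\text{and}\quad
\rho_n(t_j)\le\lambda_j\,\rho_n(x).
\]
Together with \eqref{doubling}, this yields
\[
|f(x)-P(x)|\le c(k,r,b)\,B\,\phi(\rho_n(x))\sum_j\lambda_j^{\,k+r+2b-2\mu}.
\]
The exponent is less than $-2$, and the numbers $n(\theta-\tau_j)$ are spaced $2\pi/\mu$
apart. Hence the last sum is at most $c(\mu)$.
\end{proof}

\section{Proofs of the main results}\label{secproof}

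\begin{proof}[Proof of Theorems~\ref{thint} and \ref{thcop}]
Let $\mu:=D+k+r+1$, suppose that $n\ge16\mu/d$, and put $n':=\lfloor n/(2\mu)\rfloor$. Since
$d\le2$, we have $n'\ge6/d$ and $n'\ge n/(4\mu)$. Thus $h:=\rho_{n'}(t)\le2/n'\le d/3$ for
every $t\in I$. By Lemma~\ref{global}, the hypothesis of Lemma~\ref{average} holds for $n'$,
with $l=b=D$ and $B=C$. We obtain an admissible polynomial $P_n$ of degree at most
$\mu n'+D\le2\mu n'\le n$ such that $|f(x)-P_n(x)|\le C\phi(\rho_{n'}(x))$ on $I$. As
$\rho_{n'}\le16\mu^2\rho_n$, estimate \eqref{rate} follows from \eqref{doubling}.
\end{proof}

\section{Appendix: Constants independent of the number of nodes}

This section is not needed for the proofs above. It shows that the dependence of the
constant on $s$ and $p$ can be removed at the cost of a larger threshold for $n$.

\begin{theorem}[constants depending only on $k$ and $r$]
There is $n_0=n_0(k,r,d)$ such that, for $n\ge n_0$, the conclusions of
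Theorems~\ref{thint} and \ref{thcop} hold with a constant in \eqref{rate} that depends only
on $k$ and $r$.
\end{theorem}

\begin{proof}
We return to the proof of Lemma~\ref{global} and its rescaled variable. Below, ``small''
means small in terms of $r$ and $d$. Apart from the degree of $R$, the number of nodes enters
that proof only through the exponent $\nu$ in \eqref{V} and the constant $C_0$ in
\eqref{bounded}. There are at most $1+2/d$ nodes, they are at least $d/h$ apart, $0\in J$,
and $|J|=2/h$.

For any $x$, all nodes but at most one satisfy $|x-z|\ge d/(2h)$. Hence, if $h\le d^2/4$,
the sum of $1/|x-z|$ over the nodes with $|x-z|\ge1$ is at most $2$. By \eqref{S}, we may
then take $C_0=c(k,r)$.

Estimates \eqref{V} were used only for $\dist(x,J)\le1$. We show that, for such $x$ and
small $h$, they hold with $6r+7$ in place of $\nu$. Let $z_0$ be a node nearest to $0$. Its
factor in $V$ obeys \eqref{V} with the exponent $2r+2$. It is therefore enough to check that
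the product $V_1$ of the other factors obeys \eqref{V} with the exponent $4r+5$. For
$z\ne z_0$, put $\xi_z:=|x-z|/(1+|z|)$, and note that $d/(2h)\le1+|z|\le3/h$ and
$|x-z|\le3/h$.

If $|x|\le h^{-1/2}$, then $|\xi_z-1|\le(1+|x|)/(1+|z|)\le4\sqrt h/d$, and so
$1/2\le|V_1(x)|\le2$ for small $h$.

If $|x|>h^{-1/2}$, then $\xi_z\le6/d$ gives $|V_1(x)|\le c(r,d)\le|x|$ for small $h$.
Suppose, in addition, that $\dist(x,Z)\ge1$. Then every $\xi_z$ is at least $h/3$, and all
but at most one are at least $d/6$. Hence $|V_1(x)|\ge h^{2r+2}/c(r,d)\ge|x|^{-4r-5}$ for
small $h$.

We may thus repeat the proof of Lemma~\ref{global} with $\nu:=6r+7$ in the definition of
$W$. For small $h$, it yields an admissible $R$ of degree at most $l=l(k,r,d)$ such that, in
the original variable,
\[
|f(x)-R(x)|\le c\,\phi(h)\bigl(1+|x-t|/h\bigr)^b,\qquad b:=2M+3(6r+7).
\]
Now $\mu:=b+k+r+1$ depends only on $k$ and $r$. Let $n':=\lfloor n/(2\mu)\rfloor$. If
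$n\ge n_0(k,r,d)$, then $h=\rho_{n'}(t)$ is small for all $t\in I$, $\mu n'+l\le n$, and
$\rho_{n'}\le16\mu^2\rho_n$. Lemma~\ref{average} and \eqref{doubling} complete the proof as
in Section~\ref{secproof}.
\end{proof}

\end{document}
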